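\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of spectral stability]
{A short proof of spectral stability for metric-measure Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burago, Ivanov and Kurylev on
the stability of eigenvalues of $\rho$-Laplacians under metric-measure
perturbations. The two spectra are compared directly, by one inequality
between quadratic forms, with no discretization and no intermediate
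spaces. The same inequality yields their convergence theorem under
weaker assumptions on the limit space.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this note is the paper \cite{BIK}, in which
Burago, Ivanov and Kurylev attach a Laplace-type operator to a
metric-measure space and prove that the lower part of its spectrum is
stable. Our aim is to prove that result, in full, by a simpler argument.

By an \emph{mm-space} $X=(X,d,\mu)$ we mean a compact metric space with
a nonzero finite Borel measure. Balls $B_r(x)$ are open and functions
are real-valued.

\begin{definition}[\cite{BIK}]
For $\rho>0$, the \emph{$\rho$-Laplacian} of $X$ acts on $L^2(X)$ by
$$
 \Delta^\rho_Xu(x)=\frac1{\rho^2\mu(B_\rho(x))}
 \int_{B_\rho(x)}\bigl(u(x)-u(x')\bigr)\,d\mu(x').
$$
Its eigenvalues are denoted by
$\la_1(X,\rho)\le\la_2(X,\rho)\le\cdots$, with the conventions recalled
in Section~\ref{sec:prelim}.
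\end{definition}

The main theorem of \cite{BIK} concerns spaces $X$ and $Y$ that agree up
to an additive error $\ep$ in distances and a factor $e^\de$ in
measures. Under two conditions on volumes of balls, it says that
$\la_k(X,\rho)$ and $\la_k(Y,\rho)$ agree up to the factor
$M=e^{4\de}(1+C\ep/\rho)$ whenever $M\la_k(X,\rho)<\rho^{-2}$. This is
Theorem~\ref{t:stability} below, where $C$ is given explicitly. The
argument also gives the following qualitative statement.

\begin{theorem}\label{t:convergence}
Let $\rho>0$, and let mm-spaces $X_n$ converge to $X=(X,d,\mu)$ in the
sense of Fukaya. Suppose that $\mu$ has full support and vanishes on
every sphere of radius $\rho$. Then $\la_k(X_n,\rho)\to\la_k(X,\rho)$
for every $k$ with $\la_k(X,\rho)<\rho^{-2}$.
\end{theorem}

This contains \cite[Theorem 1.2]{BIK}, which assumes that $d$ is a
length metric and that
$\mu(B_R(x))\le(R/r)^\Lambda\mu(B_r(x))$ for all $x$ and all $R\ge r>0$.
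Indeed, this inequality alone forces the support to be full and all
spheres to be null.

Let us compare the proofs. In \cite{BIK} a coupling of the measures is
obtained from the Dulmage--Mendelsohn matching theorem, by passing from
integer weights to real ones and from finite spaces to compact ones.
Then $X$ is joined to $Y$ through four auxiliary spaces: the measure is
trimmed, points are split, distances are changed, points are merged, and
the measure is restored. The spectra are compared at each step. The
convergence theorem requires one more lemma, which transfers the volume
conditions to nearby spaces.

Here this chain is replaced by the single inequality \eqref{e:key}. Two
choices make it possible. First, we put the whole error in the measure
on the side of $X$. A coupling of this kind comes from one application
of the Hahn--Banach theorem, and averaging over it sends functions on
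$X$ to functions on $Y$ with its original measure. Second, we do not
estimate the energy and the norm of an averaged function separately.
Separate estimates, as in \cite[Proposition 6.1]{BIK}, lose a factor of
about $(1-\rho^2\la_k)^{-1}$ however small $\ep$ and $\de$ are. But,
suitably normalized, the energy and the squared norm drop by the
\emph{same} amount under averaging, so a Rayleigh quotient smaller than
$1$ cannot grow. Allowing different radii in the energy and in the norm,
we get a comparison of eigenvalues with no volume conditions at all,
Proposition~\ref{p:compare}. Both theorems follow from it.

Several ingredients are not new. The use of couplings in this problem is
due to \cite{BIK}. Lemma~\ref{l:coupling} is a special case of
\cite[Lemma 4.9]{BIK}, and we prove it by the separation method of
Strassen \cite{Strassen}; see \cite{Edwards,HT} for related marginal
theorems. The averaging map appears in \cite[Section 4.5]{Sturm} and in
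\cite[Section 6]{BIK}, where it is studied after the stability theorem
has been proved. For equal radii, the monotonicity just described is a
variational counterpart of the splitting lemma \cite[Lemma 5.5]{BIK}.
Bounding the energy of an average by an energy of slightly larger radius
is a device from \cite[Lemma 4.3]{BIK14}; see also \cite{GGHS}. Finally,
Lemma~\ref{l:layer} and its argument are taken from the proof of
\cite[Lemma 5.6]{BIK}. Everything we need from these works is proved
below.

Among later papers, the closest is that of Divol \cite{Divol}. On the
way to estimates for random samples, it obtains bounds in the spirit of
\cite{BIK} for a differently normalized operator with a continuous
kernel, under doubling and Poincar\'e assumptions. Spectral convergence
for random samples and a fixed kernel is studied in \cite{LBB} and, for
discontinuous kernels, in \cite{Dias}.

\subsection*{Structure of the paper}
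Section~\ref{sec:prelim} fixes notation. The coupling is constructed in
Section~\ref{sec:coupling}, and the main theorem is proved in
Section~\ref{sec:stability}. Section~\ref{sec:fukaya} is needed only for
Theorem~\ref{t:convergence}.

\section{Preliminaries}\label{sec:prelim}

Replacing a space by the support of its measure affects neither the
$\rho$-Laplacian nor the hypotheses of Theorem~\ref{t:stability}. So we
assume until Section~\ref{sec:fukaya} that all measures have full
support.

We write $m_r(x)$ for the measure of $B_r(x)$ in the space to which $x$
belongs. By compactness, $\inf m_r>0$ for every $r>0$. For $u\in L^2(X)$
put
\begin{align*}
 D^r_X(u)&=\frac12\iint_{d(x,x')<r}\bigl(u(x)-u(x')\bigr)^2
 \,d\mu(x)\,d\mu(x'),\\
 N^r_X(u)&=\iint_{d(x,x')<r}u(x)^2\,d\mu(x)\,d\mu(x')
 =\int_X m_ru^2\,d\mu .
\end{align*}
For $r,s>0$ and $k\ge1$ define
$$
 L_k(X;r,s)=\inf_H\sup_{u\in H\setminus\{0\}}\frac{D^r_X(u)}{N^s_X(u)},
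 \qquad
 q(X;r,s)=\inf_{x\in X}\frac{m_r(x)}{m_s(x)},
$$
where $H$ runs over the $k$-dimensional subspaces of $L^2(X)$ and
$\inf\emptyset=\infty$.

The operator $\rho^2\Delta^\rho_X$ is self-adjoint on $L^2(X,m_\rho\mu)$
and has quadratic form $D^\rho_X$. It differs from the identity by an
integral operator with bounded kernel, which is compact. We number
eigenvalues, with multiplicities, as in \cite{BIK}. If
$\dim L^2(X)=\infty$, we list those below $\rho^{-2}$ and, if the list
is finite, continue it by $\rho^{-2}$. If $\dim L^2(X)<\infty$, we list
all of them and continue by $\infty$. In both cases the min-max
principle reads
$$
 \rho^2\la_k(X,\rho)=L_k(X;\rho,\rho).
$$

\section{Relative Prokhorov closeness and couplings}\label{sec:coupling}

In this section we recall what it means for two spaces to be close, and
turn closeness into a coupling. From now on $\mu$ and $\nu$ are the
measures of $X$ and $Y$, and $A^\ep=\{z:d(z,A)\le\ep\}$.

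\begin{definition}[{\cite[Definitions 4.1 and 4.2]{BIK}}]\label{d:close}
Let $\ep,\de\ge0$. The mm-spaces $X$ and $Y$ are
\emph{$(\ep,\de)$-close} if their metrics extend to a semi-metric $d$ on
$X\sqcup Y$ such that
$$
 \mu(A)\le e^\de\nu(A^\ep\cap Y),\qquad \nu(B)\le e^\de\mu(B^\ep\cap X)
$$
for all Borel sets $A\subset X$ and $B\subset Y$.
\end{definition}

Given such a semi-metric, consider the compact set
$$
 E=\{(x,y)\in X\times Y: d(x,y)\le\ep\}.
$$
The \emph{marginals} $\ga_X$ and $\ga_Y$ of a measure $\ga$ on $E$ are
its images under the two projections.

\begin{lemma}\label{l:coupling}
If $X$ and $Y$ are $(\ep,\de)$-close, then $E$ carries a finite Borel
measure $\ga$ with $e^{-\de}\mu\le\ga_X\le e^\de\mu$ and $\ga_Y=\nu$.
\end{lemma}

\begin{proof}
We work in the dual of $C(X)\times C(Y)$ with the weak-$*$ topology. The
pairs $(\ga_X,\ga_Y)$, for all finite measures $\ga\ge0$ on $E$, form a
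convex cone $\mathcal C$. It is closed, because $\ga$ has the same mass
as $\ga_X$ and the measures on $E$ of mass at most a given number form a
compact set. The set
$\mathcal K=\{(\sigma,\nu):e^{-\de}\mu\le\sigma\le e^\de\mu\}$ is convex
and compact. We have to show that it meets $\mathcal C$.

Otherwise the Hahn--Banach theorem gives $f\in C(X)$ and $g\in C(Y)$
such that $\ell(\sigma,\tau)=\int f\,d\sigma-\int g\,d\tau$ is
nonpositive on $\mathcal C$ and positive on $\mathcal K$. Taking Dirac
measures for $\ga$, we see that $f(x)\le g(y)$ for all $(x,y)\in E$.
Hence Definition~\ref{d:close}, applied to the compact sets $\{f\ge t\}$
and $\{g\le-t\}$, gives
$$
 \mu\{f\ge t\}\le e^\de\nu\{g\ge t\},\qquad
 \nu\{g\le -t\}\le e^\de\mu\{f\le -t\}.
$$
Integrating over $t>0$, we get
$$
 e^{-\de}\int f^+\,d\mu-e^\de\int f^-\,d\mu
 \le\int g^+\,d\nu-\int g^-\,d\nu=\int g\,d\nu .
$$
This says that $\ell(\sigma,\nu)\le0$ for the measure $\sigma$ equal to
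$e^{-\de}\mu$ on $\{f\ge0\}$ and to $e^\de\mu$ on $\{f<0\}$. But
$(\sigma,\nu)\in\mathcal K$, a contradiction.
\end{proof}

\section{Stability of eigenvalues}\label{sec:stability}

We now state and prove the main theorem. Its hypotheses control the
volumes of spherical layers and of intersections of balls.

\begin{definition}[{\cite[Definitions 5.1 and 5.2]{BIK}}]
Let $\Lambda,\rho>0$ and $0\le h\le\rho/2$. The space $X$ satisfies
$SLV(\Lambda,\rho,h)$ if
$$
 m_{\rho+h}(x)\le(1+\Lambda h/\rho)\,m_\rho(x)\qquad\text{for all }x\in X,
$$
and it satisfies $BIV(\Lambda,\rho,h)$ if
$$
 m_{\rho+h}(x)\le\Lambda\,\mu\bigl(B_\rho(x)\cap B_\rho(x')\bigr)
 \qquad\text{whenever }d(x,x')\le\rho+h .
$$
\end{definition}

\begin{theorem}[{\cite[Theorem 5.4]{BIK}}]\label{t:stability}
Let $\Lambda,\rho>0$, $0\le\ep\le\rho/4$ and $\de\ge0$. Put
$$
 C=2\Lambda+8\Lambda^2+4\Lambda^3,\qquad M=e^{4\de}(1+C\ep/\rho).
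$$
Suppose that $X$ and $Y$ are $(\ep,\de)$-close and that both satisfy
$SLV(\Lambda,\rho,2\ep)$ and $BIV(\Lambda,\rho,2\ep)$. Then
$$
 M^{-1}\la_k(Y,\rho)\le\la_k(X,\rho)\le M\la_k(Y,\rho)
$$
for every $k$ with $\la_k(X,\rho)<M^{-1}\rho^{-2}$.
\end{theorem}

The heart of the proof is the following comparison, in which the spaces
are arbitrary and the error in distances is absorbed by the radii.

\begin{proposition}\label{p:compare}
If $X$ and $Y$ are $(\ep,\de)$-close, then for all $r>0$, $s>2\ep$ and
$k\ge1$,
$$
 \min\{L_k(Y;r,s),\,q(Y;r,s)\}\le e^{4\de}L_k(X;r+2\ep,s-2\ep).
$$
\end{proposition}

\begin{proof}
Suppose not, and fix a number $t$ strictly between the two sides. Take
$\ga$ from Lemma~\ref{l:coupling}, and write $p=(x,y)$, $p'=(x',y')$ for
points of $E$. For $w\in L^2(E,\ga)$ put
\begin{equation}\label{e:Q1}
 Q(w)=\frac12\iint_{d(y,y')<r}\bigl(w(p)-w(p')\bigr)^2\,d\ga\,d\ga
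 -t\iint_{d(y,y')<s}w(p)^2\,d\ga\,d\ga .
\end{equation}
Since $\ga_Y=\nu$, expanding the square gives
\begin{equation}\label{e:Q2}
 Q(w)=\int b(y)\,w(p)^2\,d\ga-\iint_{d(y,y')<r}w(p)w(p')\,d\ga\,d\ga,
\end{equation}
where $b=m_r-tm_s$ is a bounded function on $Y$. It is nonnegative
because $t<q(Y;r,s)$.

Regard functions on $X$ and on $Y$ as functions on $E$. For
$u\in L^2(X)$ let $Tu$ be the orthogonal projection of $u$ to the closed
subspace $L^2(Y)\subset L^2(E,\ga)$, that is, the conditional
expectation of $u(x)$ given $y$. We claim that
\begin{equation}\label{e:key}
\begin{split}
 D^r_Y(Tu)-tN^s_Y(Tu)=Q(Tu)&\le Q(u)\\
 &\le e^{2\de}D^{r+2\ep}_X(u)-te^{-2\de}N^{s-2\ep}_X(u).
\end{split}
\end{equation}
The equality follows from \eqref{e:Q1} and $\ga_Y=\nu$. For the first
inequality use \eqref{e:Q2}. The function $u-Tu$ is orthogonal to the
indicator of every ball in $Y$, so replacing $u$ by $Tu$, one variable
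at a time, does not change the double integral. It is also orthogonal to
$b\,Tu$. Hence $Q(u)-Q(Tu)=\int b\,(u-Tu)^2\,d\ga\ge0$. For the second
inequality use \eqref{e:Q1}. As $|d(x,x')-d(y,y')|\le2\ep$ on
$E\times E$, the first domain of integration is contained in
$\{d(x,x')<r+2\ep\}$ and the second contains $\{d(x,x')<s-2\ep\}$. After
passing to these domains, the integrals involve only $x$ and $x'$, and
we apply $e^{-\de}\mu\le\ga_X\le e^\de\mu$ in each variable.

Since $t>e^{4\de}L_k(X;r+2\ep,s-2\ep)$, there is a $k$-dimensional
subspace $H\subset L^2(X)$ on which the last form in \eqref{e:key} is
negative definite. Thus $D^r_Y(Tu)<tN^s_Y(Tu)$ for all nonzero $u\in H$.
In particular $T$ is injective on $H$, and the subspace $T(H)$ shows
that $L_k(Y;r,s)\le t$. This contradicts the choice of $t$.
\end{proof}

The volume conditions serve only to bring the radii back to $\rho$.

\begin{lemma}\label{l:layer}
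If $X$ satisfies $SLV(\Lambda,\rho,h)$ and $BIV(\Lambda,\rho,h)$, then
$$
 D^{\rho+h}_X(u)\le(1+4\Lambda^2h/\rho)\,D^\rho_X(u)
 \qquad\text{for all }u\in L^2(X).
$$
\end{lemma}

\begin{proof}
Let $F(x)$ be the mean of $(u(x)-u(z))^2$ over $z\in B_\rho(x)$. For
$d(x,x')<\rho+h$, average the inequality
$$
 \tfrac12(u(x)-u(x'))^2\le(u(x)-u(z))^2+(u(x')-u(z))^2
$$
over $z\in B_\rho(x)\cap B_\rho(x')$. By BIV, this set carries at least
the fraction $1/\Lambda$ of the measure of either ball, so
$\frac12(u(x)-u(x'))^2\le\Lambda(F(x)+F(x'))$. Now integrate over the
symmetric set $\{\rho\le d(x,x')<\rho+h\}$ and use SLV:
$$
 D^{\rho+h}_X(u)-D^\rho_X(u)
 \le2\Lambda\int(m_{\rho+h}-m_\rho)F\,d\mu
 \le\frac{2\Lambda^2h}\rho\int m_\rho F\,d\mu .
$$
The last integral equals $2D^\rho_X(u)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:stability}]
Apply Proposition~\ref{p:compare} with $r=\rho$ and $s=\rho+2\ep$. Bound
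its left-hand side from below by SLV for $Y$, and its right-hand side
from above by Lemma~\ref{l:layer}:
$$
 \frac{\min\{\rho^2\la_k(Y,\rho),1\}}{1+2\Lambda\ep/\rho}
 \le e^{4\de}(1+8\Lambda^2\ep/\rho)\,\rho^2\la_k(X,\rho).
$$
Since $\ep\le\rho/4$, we have
$(1+2\Lambda\ep/\rho)(1+8\Lambda^2\ep/\rho)\le1+C\ep/\rho$. Using also
the symmetry of the hypotheses, we get for every $k$
$$
 \min\{\la_k(Y,\rho),\rho^{-2}\}\le M\la_k(X,\rho),\qquad
 \min\{\la_k(X,\rho),\rho^{-2}\}\le M\la_k(Y,\rho).
$$
If $M\la_k(X,\rho)<\rho^{-2}$, then both minima are equal to their first
terms.
\end{proof}

\begin{remark}
The volume conditions were used only for the original measures, so $C$
is independent of $\de$ on the whole range $\de\ge0$. The reduction to
$\de=0$ in \cite{BIK} replaces $\Lambda$ by $e^\de\Lambda$ and, as
written, gives a constant that also depends on an upper bound for $\de$.
\end{remark}

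\section{Fukaya convergence}\label{sec:fukaya}

In this section we deduce Theorem~\ref{t:convergence} from
Proposition~\ref{p:compare}. The approximating measures need not have
full support.

\begin{definition}[\cite{Fu}]
The spaces $(X_n,d_n,\mu_n)$ \emph{converge to $(X,d,\mu)$ in the sense
of Fukaya} if there are positive numbers $\sigma_n\to0$ and measurable
maps $f_n\colon X_n\to X$ such that $f_n$ changes all distances by less
than $\sigma_n$, its image is a $\sigma_n$-net, and the measures
$\nu_n=(f_n)_*\mu_n$ converge weakly to $\mu$.
\end{definition}

The next lemma is \cite[Proposition 4.5]{BIK}. As in that paper, we use
Prokhorov's metrization theorem \cite{Prokhorov}: if finite measures
$\nu_n$ on a compact metric space converge weakly to $\mu$, then for
every $\beta>0$ and all large $n$,
\begin{equation}\label{e:prokhorov}
 \nu_n(A)\le\mu(A^\beta)+\beta,\qquad \mu(A)\le\nu_n(A^\beta)+\beta
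 \qquad\text{for all Borel }A .
\end{equation}

\begin{lemma}\label{l:fukaya}
Let $X_n$ converge to $X$ in the sense of Fukaya, let $\mu$ have full
support, and let $\ep,\de>0$. Then $X_n$ and $X$ are $(3\ep,\de)$-close
for all large $n$.
\end{lemma}

\begin{proof}
Choose $\beta\in(0,\ep]$ with $\beta\le(1-e^{-\de})\inf_Xm_\ep$. Let $n$
be so large that $\sigma_n\le\ep$ and \eqref{e:prokhorov} holds. For a
nonempty Borel set $A\subset X$ we have
$\beta\le(1-e^{-\de})\mu(A^\ep)$. So \eqref{e:prokhorov}, applied to $A$
and to $A^\ep$, gives
$$
 \nu_n(A)\le e^\de\mu(A^\ep),\qquad
 \mu(A)\le\mu(A^\ep)\le e^\de\nu_n(A^{2\ep}).
$$
Extend the metrics to $X\sqcup X_n$ by
$$
 d(x,y)=\sigma_n+\inf_{z\in X_n}\{d(x,f_n(z))+d_n(z,y)\},
 \qquad x\in X,\ y\in X_n,
$$
and regard all measures as measures on this union. The triangle
inequality follows from the bound on the distortion of $f_n$, and
$d(f_n(y),y)\le\ep$ for all $y$. Therefore
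$\mu(A)\le e^\de\nu_n(A^{2\ep})\le e^\de\mu_n(A^{3\ep})$. For a nonempty
Borel set $B\subset X_n$, let $A$ be the closure of $f_n(B)$. Then
$\mu_n(B)\le\nu_n(A)\le e^\de\mu(A^\ep)\le e^\de\mu(B^{2\ep})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:convergence}]
Put $a=\rho^2\la_k(X,\rho)<1$ and $a_n=\rho^2\la_k(X_n,\rho)$, and fix
$\omega>0$. The functions $x\mapsto\mu\{z:|d(x,z)-\rho|\le h\}$ are upper
semicontinuous and decrease to $0$ as $h\downarrow0$. By Dini's theorem
the convergence is uniform. As $\inf m_{\rho/2}>0$, there is
$h\in(0,\rho/2)$ such that $m_{\rho+h}\le(1+\omega)m_{\rho-h}$ on $X$.
Then $N^{\rho+h}_X\le(1+\omega)N^{\rho-h}_X$, and the inequality
$\frac12(u(x)-u(x'))^2\le u(x)^2+u(x')^2$ gives
$$
 D^{\rho+h}_X-D^{\rho-h}_X
 \le2\bigl(N^{\rho+h}_X-N^{\rho-h}_X\bigr)\le2\omega N^\rho_X .
$$
Consequently $q(X;\rho-h,\rho+h)\ge(1+\omega)^{-1}$ and
$$
 L_k(X;\rho+h,\rho-h)\le(1+\omega)(a+2\omega),\qquad
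 L_k(X;\rho-h,\rho+h)\ge\frac{a-2\omega}{1+\omega}.
$$

By Lemma~\ref{l:fukaya}, for large $n$ the space $X_n$ is
$(h/2,\omega)$-close to $X$, and this remains true when $X_n$ is
replaced by the support of $\mu_n$. Apply Proposition~\ref{p:compare}
with $Y=X_n$ and $r=s=\rho$, and then with the two spaces interchanged
and $(r,s)=(\rho-h,\rho+h)$. We obtain
$$
 \min\{a_n,1\}\le e^{4\omega}(1+\omega)(a+2\omega),\qquad
 a-2\omega\le e^{4\omega}(1+\omega)\,a_n .
$$
Since $a<1$ and $\omega$ is arbitrary, $a_n\to a$.
\end{proof}

\end{document}
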